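\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
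\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Smoothings of non-normal slc singularities]{Quotients of degenerate cusps and the smoothing problem for semi-log-canonical surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every semi-log-canonical $\mu_2$-quotient of a degenerate cusp has a $\Q$-Gorenstein smoothing. This is the last class of semi-log-canonical surface singularities for which smoothability had not been decided. The proof cuts the singularity open along a double curve, deforms the resulting chains of toric surfaces by explicit equations, and glues them back together. As a consequence, we obtain the list of all non-normal singularities on stable limits of smooth surfaces. We also treat pairs with reduced boundary.
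\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable surfaces have semi-log-canonical (slc) singularities, and these were classified by Koll\'ar and Shepherd-Barron \cite[Section~4]{KSB88}. Such a singularity can lie on a stable limit of smooth surfaces only if it has a $\Q$-Gorenstein smoothing. One would therefore like to know which members of the list have one.

For normal singularities, the answer is now complete. A quotient singularity has a $\Q$-Gorenstein smoothing if and only if it is of class T \cite{LW86,KSB88}, and a simple elliptic singularity if and only if its degree is at most $9$ \cite{Pin74}. For quotients of simple elliptic singularities, see \cite[Theorem~1.2]{Pro19}. A cusp is smoothable if and only if its dual cycle is anticanonical on a rational surface \cite{Loo81,GHK15,Eng18}. Quotients of cusps were settled recently by Simonetti \cite{Sim26} and Park--Shin \cite{PS26}.

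The non-normal singularities fall into three classes. The semi-log-terminal ones go back to \cite[Sections~4 and~5]{KSB88}. The degenerate cusps of Shepherd-Barron \cite{SB83} are all smoothable by a theorem of Stevens \cite{Ste98}. The third class consists of the $\mu_2$-quotients of degenerate cusps. They appear for instance in Hacking's classification of slc del Pezzo surfaces \cite[Theorem~3.10]{Hac01}, and to our knowledge their smoothability has remained open. It is not a formal consequence of Stevens's theorem, since the covering involution has to extend to the smoothing and act freely on the general fiber. For ordinary cusps, this is a real restriction \cite[Theorem~4.8]{PS26}.

We show that every singularity in the third class has a $\Q$-Gorenstein smoothing, see Theorem~\ref{theorem strictly slc}. Together with Propositions~\ref{proposition slt} and~\ref{proposition stable limits}, this gives the following statement.

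\begin{maintheorem}
For a non-normal slc surface singularity $(Z,o)$, the following are equivalent.
\begin{enumerate}
\item It has a $\Q$-Gorenstein smoothing.
\item It occurs on a stable limit of smooth surfaces with ample canonical class.
\item It is a degenerate cusp, a $\mu_2$-quotient of a degenerate cusp, a pinch point, or isomorphic to $\{xy=0\}\subset\C^3/\frac1r(1,-1,a)$ with $r\geq1$ and $\gcd(a,r)=1$.
\end{enumerate}
\end{maintheorem}

Thus, there is no numerical obstruction for quotients of degenerate cusps, in contrast with the normal case. The same method decides which non-normal slc pairs with reduced boundary are smoothable, see Theorem~\ref{theorem pairs}. Normal pairs were treated by Koll\'ar \cite{Kol24}.

Our approach is to replace the singularity by its normalization and a gluing, both of which are determined by discrete data. After undoing the gluing along one double curve, the double cover becomes one or two chains of toric surfaces. We deform these with Riemenschneider's equations for the Artin component of a cyclic quotient singularity \cite{Rie74}. Related equations are used in \cite{Ste98}. The boundary of a chain deforms to a smooth conic, and the gluing extends to this conic. This reduces the problem to surfaces with normal crossings and pinch points.

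\subsection*{Outline of the paper}
In Section~\ref{section slc}, we recall the classification of non-normal slc singularities and check that the gluing has no moduli. Chains of toric surfaces and their deformations are the subject of Section~\ref{section chains}. Since our singularities are not isolated, we cannot use a finite-dimensional versal base to compose two deformations. A substitute is provided in Section~\ref{section equivariant}. In Section~\ref{section smoothings}, we reglue the deformed chains and prove the main theorem.

\subsection*{Notation}
We work over $\C$, and germs are analytic germs. We put $R:=\C[t]_{(t)}$ and $K:=\C(t)$. For a scheme $\sX$ over $R$, we denote the central fiber by $X_0$ and the generic fiber by $X_K$. The invariant part of a vector space $V$ with an involution is written $V^+$.

\section{Non-normal slc singularities}\label{section slc}

We describe a non-normal slc singularity in terms of its normalization. The classification is known, see \cite[Section~4]{KSB88}. We need it up to isomorphism of germs, so we include the arguments for this.

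\subsection{The normalization}

Let $(Z,o)$ be a germ of a reduced Cohen--Macaulay surface that has at worst normal crossings $\{xy=0\}\subset\C^3$ outside $o$. Let $D\subset Z$ be a reduced curve germ, possibly empty, with no component in the double curve. We write $Z^\nu=\bigsqcup_j Z_j$ for the normalization and $\Delta_j\subset Z_j$ for the reduced preimage of the union of $D$ and the double curve. Unless $D$ is mentioned, it is empty.

\begin{definition}
The pair $(Z,D)$ is \emph{slc} if $K_Z+D$ is $\Q$-Cartier and all pairs $(Z_j,\Delta_j)$ are log canonical. A \emph{smoothing} of $Z$ is a flat germ $(\sZ,o)\to(\C,0)$ with central fiber $Z$ whose other fibers are smooth. It is \emph{$\Q$-Gorenstein} if $K_\sZ$ is $\Q$-Cartier. It is \emph{algebraic} if it is the germ of a morphism of finite type to a smooth curve.
\end{definition}

\begin{remark}\label{remark canonical}
The total space of a smoothing is Cohen--Macaulay and smooth in codimension one, hence normal. If $Z$ is slc and the smoothing is $\Q$-Gorenstein, then $(\sZ,Z)$ is log canonical by inversion of adjunction \cite{Kaw07}. As $Z$ is Cartier and $\sZ\setminus Z$ is smooth, it follows that $\sZ$ is canonical.
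\end{remark}

From now on, $(Z,D)$ is slc and $Z$ is not normal. Since $Z$ is Cohen--Macaulay, $Z\setminus\{o\}$ is connected, so no $\Delta_j$ is empty. By \cite[Theorem~9.6]{Kaw88}, see also \cite[Section~2.1]{Pro01}, each $(Z_j,\Delta_j)$ is of one of the following forms. Here, $G\subset\mathrm{GL}_2(\C)$ is finite and acts freely outside the origin.
\begin{enumerate}
\item \emph{Plt:} $(\C^2,\{x=0\})/G$ with $G$ diagonal. The different at the origin is $1-1/|G|$.
\item \emph{Toric:} $(\C^2,\{xy=0\})/G$ with $G$ diagonal. The boundary has two smooth branches, and the different is $1$ on both.
\item \emph{Dihedral:} $(\C^2,\{xy=0\})/G$ where $G$ interchanges the axes. The boundary has one smooth branch, and the different is $1$.
\end{enumerate}

The disjoint union of the branches lying over the double curve carries the gluing involution $\tau$, and
\begin{equation}\label{eq gluing}
\sO_{Z,o}=\Big\{f\in\textstyle\prod_j\sO_{Z_j} \;\Big|\; \text{the restriction of $f$ to these branches is $\tau$-invariant}\Big\}.
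\end{equation}
Indeed, such a function descends to $Z\setminus\{o\}$ and then extends over $o$ by the Cohen--Macaulay property. The involution $\tau$ preserves the different \cite[Proposition~5.12]{Kol13}. Hence, either all pairs $(Z_j,\Delta_j)$ are plt or none is. We call the singularity \emph{semi-log-terminal} in the first case and \emph{strictly slc} in the second.

\begin{notation}\label{notation toric}
Let $M\cong\Z^2$ and let $\sigma\subset M_\Q$ be a strictly convex two-dimensional cone. Let $m_0,\ldots,m_{l+1}$ be the minimal generators of $\sigma\cap M$ in their natural order. Consecutive generators form a basis of $M$, and
\[
m_{i-1}+m_{i+1}=d_im_i,\qquad d_i\geq2,\qquad 1\leq i\leq l.
\]
Every sequence $\bd=(d_1,\ldots,d_l)$ of integers $\geq2$ occurs and determines the cone, see \cite[Section~2.6]{Ful93}. We write $U(\bd):=\Spec\C[\sigma\cap M]$, so that the empty sequence gives $\A^2$. The toric boundary consists of the \emph{first axis} with coordinate $\chi^{m_0}$ and the \emph{last axis} with coordinate $\chi^{m_{l+1}}$.
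\end{notation}

\begin{definition}
A \emph{chain} is a possibly empty sequence $\bd=(d_1,\ldots,d_l)$ with entries in $\{2,3,\ldots\}\cup\{\infty\}$. It is \emph{symmetric} if $l=2v-1$ is odd, $d_i=d_{l+1-i}$ for all $i$, and $d_v$ is even or infinite.
\end{definition}

We call an involution of $U(\bd)$ \emph{monomial} if it sends monomials to scalar multiples of monomials.

\begin{lemma}\label{lemma dihedral}
Every dihedral pair is the quotient of $U(\bd)$, for a symmetric chain $\bd$ with finite entries, by a monomial involution $\iota$ that interchanges the axes and satisfies $\iota^*\chi^{m_v}=-\chi^{m_v}$. Any two such involutions of $U(\bd)$ are conjugate under the torus.
\end{lemma}
\begin{proof}
The quotient of $\C^2$ by the diagonal subgroup of $G$ is a toric surface $U(\bd)$. The induced involution $\iota$ is monomial, interchanges the axes, and is free outside the origin. Write $\iota^*\chi^m=\gamma(m)\chi^{\rho m}$. Here, $\rho$ is a reflection of $M$ with $\rho m_i=m_{l+1-i}$, and $\gamma$ is a character of $M$ with $\gamma(m+\rho m)=1$. Let $e\in\sigma$ be the primitive $\rho$-invariant vector. Then $\gamma(e)=\pm1$.

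The map $1-\rho$ embeds $M/\Z e$ into $M$. Thus, every character that is trivial on $e$ has the form $\lambda\circ(1-\rho)$ for a point $\lambda$ of the torus. If $\gamma$ were of this form, $\lambda$ would be a fixed point of $\iota$. Hence $\gamma(e)=-1$. Conjugation by the torus multiplies $\gamma$ by an arbitrary character of the form $\lambda\circ(1-\rho)$, which proves the last claim.

If $l$ were even, the two middle generators $m,\rho m$ would be a basis of $M$. Then $e=m+\rho m$ and $\gamma(e)=1$, a contradiction. So $l=2v-1$ and $e=m_v$. Finally, $(-1)^{d_v}=\gamma(m_{v-1}+m_{v+1})=1$.
\end{proof}

\subsection{Gluing data}\label{section gluing data}

\begin{definition}
A \emph{gluing datum} consists of finitely many germs of toric or dihedral pairs, a set of boundary branches called \emph{glued}, and an involution $\tau$ of the disjoint union of the glued branches that is not the identity on any of them. The other branches are \emph{free}. A glued branch is \emph{folded} if $\tau$ maps it to itself. Two gluing data have the \emph{same type} if their pairs and glued branches can be identified in such a way that the two involutions permute the branches in the same way.
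\end{definition}

A strictly slc pair $(Z,D)$ gives a gluing datum whose free branches are those of $D$, and it is recovered from this datum by \eqref{eq gluing}.

\begin{proposition}\label{proposition type}
Gluing data of the same type are isomorphic.
\end{proposition}
\begin{proof}
We may assume that the two data differ only in their involutions $\tau$ and $\tau'$. Choose a coordinate on each glued branch such that $\tau$ identifies the coordinates of distinct branches and changes the sign of the coordinate on a folded branch. Do the same for $\tau'$. By Lemma~\ref{lemma extension} below, there are automorphisms of the pairs that carry the first set of coordinates to the second. They conjugate $\tau$ to $\tau'$.
\end{proof}

\begin{lemma}\label{lemma extension}
Given an automorphism of each boundary branch of a toric or dihedral germ, there is an automorphism of the germ that induces all of them.
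\end{lemma}
\begin{proof}
In the toric case, let $u,w$ be nonzero scalar multiples of $\chi^{m_0},\chi^{m_{l+1}}$. Write the given automorphisms as $u\mapsto u\exp h_1(u)$ and $w\mapsto w\exp h_2(w)$. Let $\ell_1,\ell_2\colon M\to\Q$ be the basis dual to $m_0,m_{l+1}$. The formula
\[
\phi^*\chi^m=\chi^m\exp\big(\ell_1(m)h_1(u)+\ell_2(m)h_2(w)\big)
\]
defines an endomorphism of the germ with the required restrictions. It multiplies each generator of the maximal ideal by a unit. So $\phi^*$ is a surjective endomorphism of a noetherian ring, hence bijective.

In the dihedral case, we apply this to the toric double cover with $w=\iota^*u$ and $h_1=h_2$. As $\ell_1\circ\rho=\ell_2$, the map $\phi$ commutes with $\iota$ and descends.
\end{proof}

The \emph{graph} of a gluing datum has a vertex for each pair and an edge for any two distinct branches interchanged by $\tau$. We call the datum \emph{connected} if its graph is. The datum of a strictly slc singularity is connected, and each pair has at most two branches. For $D=\emptyset$, this leaves two possibilities. If the graph is a cycle, $Z$ is a \emph{degenerate cusp}. Otherwise, the graph is a path, and at each of its two ends there is a dihedral pair or a folded branch. These singularities are the \emph{$\mu_2$-quotients of degenerate cusps}. Their double covers will be written down in Construction~\ref{construction cover}.

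\begin{example}
Glue $k\geq2$ planes in a row along their coordinate axes and fold the two remaining axes. The double cover is a cycle of $2k$ planes and has embedding dimension $2k$. For $k\geq3$, it is not a complete intersection.
\end{example}

\section{Chains of toric surfaces}\label{section chains}

In this section, we deform a chain of toric surfaces together with its boundary. The equations have the quasi-determinantal form known from cyclic quotient singularities \cite{Rie74}. We verify their properties directly, as our central fibers may be reducible.

\subsection{The equations}

\begin{construction}\label{construction equations}
Let $\Lambda$ be a domain and $l\geq0$. Fix $\alpha,\beta\in\Lambda$ and polynomials $g_i\in\Lambda[x_i]$ for $1\leq i\leq l$. In $\Lambda[x_0,\ldots,x_{l+1}]$, put
\[
(a_0,\ldots,a_l):=(x_0,\ldots,x_{l-1},x_l+\beta),\qquad
(b_0,\ldots,b_l):=(x_1+\alpha,x_2,\ldots,x_{l+1}).
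\]
For $0\leq i<j\leq l$, let $G_{ij}:=g_{i+1}\cdots g_j$ and
\begin{equation}\label{eq equations}
F_{ij}:=a_ib_j-b_iG_{ij}a_j=x_ix_{j+1}-b_iG_{ij}a_j.
\end{equation}
The second term involves only $x_{i+1},\ldots,x_j$. Let $W\subset\A^{l+2}_\Lambda$ be the scheme defined by the $F_{ij}$. We write $u:=x_0$, $w:=x_{l+1}$, and $c:=\alpha\beta\prod_ig_i(0)$. Then $W$ contains the conic
\[
\partial W:=\{x_1=\ldots=x_l=0,\ uw=c\},
\]
which we call its \emph{boundary}.
\end{construction}

\begin{lemma}\label{lemma basis}
The monomials of the form $x_i^px_{i+1}^q$ are a $\Lambda$-basis of $\sO(W)$. If $\Lambda$ is a field, every irreducible component of $W$ has dimension at least $2$.
\end{lemma}
\begin{proof}
We use the lexicographic order with $x_{l+1}>\ldots>x_0$. Then $F_{ij}$ is monic with leading monomial $x_ix_{j+1}$, so the given monomials span $\sO(W)$. For their independence, we may assume that $\Lambda$ is a field and apply Buchberger's criterion. For $i<j<k$, we have
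\begin{align}
x_{k+1}F_{ij}-x_{j+1}F_{ik}&=-b_iG_{ij}F_{jk},\label{eq first relation}\\
x_jF_{ik}-x_iF_{jk}&=a_kG_{jk}F_{ij}.\label{eq second relation}
\end{align}
The leading monomials on the right are smaller than $x_ix_{j+1}x_{k+1}$ and $x_ix_jx_{k+1}$, respectively. The only other pairs whose leading monomials are not coprime are $F_{ij},F_{j+1,k}$. Their $S$-polynomial is the sum of \eqref{eq first relation} for $(i,j,k)$ and \eqref{eq second relation} for $(i,j+1,k)$. Hence, the $F_{ij}$ form a Gr\"obner basis, and the first claim follows.

Write a nonzero $f\in\sO(W)$ in our basis and let $x_i^px_{i+1}^q$ be its leading monomial. For nonzero $h\in\Lambda[x_i,x_{i+1}]$, the leading monomial of $hf$ is again a basis element, so $hf\neq0$. Thus, $\Lambda[x_i,x_{i+1}]$ injects into $\sO(W)/\operatorname{Ann}(f)$. Since every minimal prime is an annihilator, this gives the second claim.
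\end{proof}

\begin{lemma}\label{lemma smooth}
Suppose that $\Lambda$ is an algebraically closed field, that $c\neq0$, and that all nonzero roots of the polynomials $P_i:=b_{i-1}g_ia_i\in\Lambda[x_i]$ are simple. Then $W$ is a smooth surface.
\end{lemma}
\begin{proof}
For $l=0$, we have $W=\A^2$. Otherwise $F_{0l}(0)=-c$, so the open sets $\{x_i\neq0\}$ cover $W$. On such a set, the equations \eqref{eq equations} with leading monomial $x_ix_j$ successively eliminate all $x_j$ with $|i-j|\geq2$. For $i\in\{0,l+1\}$, this embeds $W\cap\{x_i\neq0\}$ as a closed subscheme of an open subset of $\A^2$. For the other $i$, it becomes a closed subscheme of
\[
\{x_{i-1}x_{i+1}=P_i(x_i),\ x_i\neq0\}\subset\A^3,
\]
which is a smooth surface by assumption. By Lemma~\ref{lemma basis}, the closed subscheme is a union of connected components in either case.
\end{proof}

\subsection{Smoothing a chain}

\begin{construction}\label{construction family}
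Let $\bd=(d_1,\ldots,d_l)$ be a chain, let $k$ be the number of entries different from $2$, and fix $n\geq l+3$. Put $\epsilon_i:=1$ if $2i\leq l+1$ and $\epsilon_i:=-1$ otherwise. We apply Construction~\ref{construction equations} over $R$ with
\[
\alpha=-\beta:=t^{n-k},\qquad
g_i:=\begin{cases}1&\text{if } d_i=2,\\
(\epsilon_ix_i)^{d_i-2}+t^2&\text{if } 2<d_i<\infty,\\
t^2&\text{if } d_i=\infty,\end{cases}
\]
and call the result $\sW=\sW(\bd)$. Its boundary is
\[
\partial\sW=\{uw=-t^{2n}\}.
\]
In particular, the boundary does not depend on $\bd$.
\end{construction}

The infinite entries cut $\bd$ into possibly empty sequences $\bd_1,\ldots,\bd_r$ of integers.

\begin{proposition}\label{proposition chain}
The scheme $\sW$ is flat over $R$, and $W_K$ is a smooth surface. The central fiber is obtained by gluing the last axis of $U(\bd_p)$ to the first axis of $U(\bd_{p+1})$ for $1\leq p<r$. On each component, the nonzero coordinates are the monomial generators up to sign. The two remaining axes form $\partial W_0$.
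\end{proposition}
\begin{proof}
Flatness follows from Lemma~\ref{lemma basis}. For $2<d_i<\infty$, the roots of $g_i$ in $\overline K$ are simple and have $t$-adic order $2/(d_i-2)\leq2$. They are different from $\pm\alpha$, which has order at least $3$. So Lemma~\ref{lemma smooth} applies.

Let $0=i_0<i_1<\ldots<i_r=l+1$, where $i_1,\ldots,i_{r-1}$ are the positions of the infinite entries. We number the generators for $U(\bd_p)$ as $m_i$ with $i_{p-1}\leq i\leq i_p$. Choose signs $\eta_i$ recursively such that $\eta_{i-1}\eta_{i+1}=(\epsilon_i\eta_i)^{d_i}$ whenever $d_i$ is finite. On $U(\bd_p)$, we set $x_i:=\eta_i\chi^{m_i}$ if $i_{p-1}\leq i\leq i_p$ and $x_i:=0$ otherwise.

These functions satisfy $F_{ij}=0$ modulo $t$. If $i$ and $j+1$ both lie in $[i_{p-1},i_p]$, this follows by multiplying the relations $x_{h-1}x_{h+1}=x_h^2g_h$ for $i<h\leq j$. If $i<i_{p-1}$, then $x_i$ and $x_{i+1}g_{i+1}$ both vanish, and the case $j+1>i_p$ is analogous. We thus obtain a homomorphism from $\sO(W_0)$ to the ring of the glued surface. The latter has a basis consisting of the monomials of the $U(\bd_p)$, where those on a common axis are identified. Every lattice point of a cone is a nonnegative integral combination of two consecutive generators. Hence, the basis from Lemma~\ref{lemma basis} is mapped bijectively to this basis, up to signs.
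\end{proof}

\begin{lemma}\label{lemma involution}
If $\bd$ is symmetric, $\iota^*x_i:=-x_{l+1-i}$ defines an involution of $\sW$. It acts on the boundary by $(u,w)\mapsto(-w,-u)$. Its fixed points in a geometric fiber are the points $(u,w)=\pm(t^n,-t^n)$ of the boundary.
\end{lemma}
\begin{proof}
We have $\iota^*a_i=-b_{l-i}$ and $\iota^*g_i=g_{l+1-i}$. For $i=v$, the second identity uses that $d_v$ is even or infinite. Hence $\iota^*F_{ij}=F_{l-j,l-i}$.

At a fixed point, $x_v=0$ and $x_{v+j}=-x_{v-j}$. For $1\leq j<v$, the equation $F_{v-j,v+j-1}$ shows that $x_{v-j}^2$ is a multiple of $x_{v-j+1}$ there. By induction, $x_1=\ldots=x_l=0$. Now $F_{0l}$ gives $u^2=t^{2n}$.
\end{proof}

\begin{lemma}\label{lemma realization}
A connected gluing datum with two free branches has the type of $(W_0,\partial W_0)$ for some chain. A connected gluing datum with exactly one free branch has the type of $(W_0,\partial W_0)/\iota$ for some symmetric chain.
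\end{lemma}
\begin{proof}
Starting from a free branch, we pass through toric pairs $U(\bd_1),\ldots,U(\bd_r)$. If we arrive at a second free branch, we take the chain $(\bd_1,\infty,\ldots,\infty,\bd_r)$ and apply Proposition~\ref{proposition chain}.

Suppose that we arrive at a folded branch. We then join the sequences $\bd_1,\ldots,\bd_r,\overline{\bd}_r,\ldots,\overline{\bd}_1$ by entries $\infty$, where the bar denotes reversal. An invariant function on $W_0$ is the same as a function on the first $r$ components whose restriction to the $x_v$-axis is even. So this axis is folded in the quotient.

Otherwise, we arrive at a dihedral pair, possibly with $r=0$. Let $\be$ be its chain from Lemma~\ref{lemma dihedral}, and join $\bd_1,\ldots,\bd_r,\be,\overline{\bd}_r,\ldots,\overline{\bd}_1$ by entries $\infty$. On the middle component, $\iota$ is monomial, interchanges the axes, and sends $x_v$ to $-x_v$. By Lemma~\ref{lemma dihedral}, the quotient of this component is the given dihedral pair. The other components are interchanged in pairs, and the claim follows.
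\end{proof}

\section{Equivariant smoothings}\label{section equivariant}

We show that a deformation with a mildly singular generic fiber can be changed into a smoothing without affecting the central fiber. First, we smooth the generic fiber over $K$ with a second parameter $s$. Then, we replace $s$ by a high power of $t$. These are equivariant forms of standard lifting arguments, compare \cite{Elk73}.

\begin{setup}\label{setup}
Let $\sX=\Spec A$ be flat and of finite type over $R$, with an involution $\iota$ over $R$. We assume that $X_K$ is a local complete intersection of pure dimension $2$. We also assume that every geometric fixed point of $X_K$ is a normal crossing point at which $\iota$ acts by $-1$ on the tangent space.
\end{setup}

\subsection{The generic fiber}

\begin{lemma}\label{lemma zero locus}
In Setup~\ref{setup}, $X_K$ is the zero scheme of an invariant section $\xi$ of an equivariant vector bundle $E$ of rank $e-2$ on a smooth affine $K$-scheme $Y$ of pure dimension $e$ with an involution. One can arrange that every component of the fixed locus $Y^\iota$ meets $X_K$.
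\end{lemma}
\begin{proof}
Write $A_K=S/I$ with $S=K[y_1,\ldots,y_e]$, where $\iota$ acts on the variables by signs. The module $N:=I/I^2$ is projective of rank $e-2$ over $S/I$. Choose an equivariant surjection $V\otimes S/I\to N$, where $V$ is a finite-dimensional vector space with an involution, and split it equivariantly by averaging. This identifies $N$ with the image of an invariant idempotent. We lift the latter to an invariant endomorphism $\psi$ of $V\otimes S$.

The characteristic polynomial of $\psi$ has coefficients in $S^+$. Modulo $I^+$, it is the product of $(T-1)^{e-2}$ and a power of $T$. By Hensel's lemma \cite[Tag~0ALH]{Stacks}, this lifts to a monic factorization $f_1f_0$ over an \'etale $S^+$-algebra $S_1$ with $S_1/I^+S_1=S^+/I^+$. After inverting their resultant, $f_1$ and $f_0$ generate the unit ideal. The ring $S':=S\otimes_{S^+}S_1$ carries an involution, is \'etale over $S$, and satisfies $S'/IS'=S/I$. By the Cayley--Hamilton theorem, $Q:=\ker f_1(\psi)$ is an equivariant direct summand of $V\otimes S'$. It has rank $e-2$, and $Q/IQ=N$.

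As $Q$ is projective, the map $Q\to N=IS'/I^2S'$ lifts to an equivariant map $\xi\colon Q\to IS'$. By Nakayama's lemma, its cokernel is supported away from $X_K$. Choose an invariant function that equals $1$ on $X_K$ and vanishes on this support and on all components of the fixed locus that miss $X_K$. We let $Y\subset\Spec S'$ be the locus where this function is invertible, and we put $E:=Q^\vee$.
\end{proof}

\begin{lemma}\label{lemma generic smoothing}
In Setup~\ref{setup}, there is a finitely generated $K[s]$-algebra $B$ with an involution over $K[s]$ such that the following hold.
\begin{enumerate}
\item The element $s$ is a nonzerodivisor, and $B/sB\cong A_K$ equivariantly.
\item For all but finitely many $\lambda\in K$, the scheme $\Spec B/(s-\lambda)$ is smooth over $K$ and has no geometric fixed points.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y,E,\xi$ be as in Lemma~\ref{lemma zero locus}, and let $p$ be a geometric fixed point of $X_K$. The differential $T_pY\to E_p$ of $\xi$ has kernel $T_pX_K$, on which $\iota=-1$, and a one-dimensional cokernel. The quadratic part of $\xi$ is an equivariant quadratic map from the kernel to the cokernel. It is nonzero, because $p$ is a normal crossing point. So $\iota$ acts trivially on the cokernel, and
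\begin{equation}\label{eq excess}
\dim E_p^+=\dim(T_pY)^++1=\dim_pY^\iota+1.
\end{equation}
Both sides are locally constant on $Y^\iota$, so \eqref{eq excess} holds at every point of $Y^\iota$.

Let $V$ be a finite-dimensional space of invariant sections that contains $\xi$ and generates $\Gamma(Y,E)^+$ over $\sO(Y)^+$. It spans $E_p$ if $p$ is not fixed, and it spans $E_p^+$ if $p$ is fixed. Consider the universal zero scheme in $Y\times V$. Its part over $Y\setminus Y^\iota$ is a vector bundle and hence smooth. Its part over $Y^\iota$ has dimension less than $\dim V$ by \eqref{eq excess}. By generic smoothness, the sections in a dense open subset $V^\circ\subset V$ have smooth zero schemes disjoint from $Y^\iota$.

Choose $\xi'\in V^\circ(K)$ and let $\Spec B\subset Y\times\A^1$ be the zero scheme of $(1-s)\xi+s\xi'$. Then (2) is clear, and $B/sB=A_K$. At a point of $X_K\times\{0\}$, the function $s$ and the $e-2$ components of the section form a regular sequence, in any order. This proves (1).
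\end{proof}

\subsection{Rescaling}

\begin{proposition}\label{proposition rescaling}
In Setup~\ref{setup}, there is a flat affine $R$-scheme $\sX'$ of finite type with an involution such that $X'_0\cong X_0$ equivariantly and $X'_K$ is smooth without geometric fixed points.
\end{proposition}
\begin{proof}
Let $B$ be as in Lemma~\ref{lemma generic smoothing}. We choose generators of the $K[s]$-algebra $B$ that are eigenvectors for $\iota$ and whose classes modulo $s$ lie in $A$ and generate it over $R$. For this, lift generators of $A$ and add generators of $B$ multiplied by a high power of $t$. We obtain compatible presentations
\[
A=R[y]/I,\qquad B=K[s][y]/J,
\]
where $y$ is a finite set of variables. The image of $J$ modulo $s$ is $I\otimes K$, and $J\cap(s)=sJ$ because $s$ is a nonzerodivisor in $B$. In the same way, we choose eigenvectors $H_1,\ldots,H_m$ generating $J$ whose reductions $h_i:=H_i|_{s=0}$ lie in $I$ and generate it.

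Take finitely many generators $(q_{j1},\ldots,q_{jm})$ of the module of relations among the $h_i$ over $R[y]$. Then $\sum_iq_{ji}H_i$ lies in $J\cap(s)=sJ$. Hence, there are $Q_{ji}\in K[s][y]$ with
\begin{equation}\label{eq lifted relations}
Q_{ji}|_{s=0}=q_{ji}\qquad\text{and}\qquad\textstyle\sum_iQ_{ji}H_i=0.
\end{equation}
We substitute $s=t^N$ and denote the results by $H_i'$ and $Q_{ji}'$. Only finitely many coefficients occur. So for $N\gg0$, these polynomials lie in $R[y]$ and are congruent modulo $t$ to $h_i$ and $q_{ji}$, respectively. Put
\[
A':=R[y]/(H_1',\ldots,H_m').
\]
This ring has an involution, $A'/tA'=A/tA$, and $A'_K=B/(s-t^N)$. The last ring is as required for $N\gg0$ by Lemma~\ref{lemma generic smoothing}.

It remains to show that $t$ is a nonzerodivisor in $A'$. Suppose that $tf=\sum_ic_iH_i'$ in $R[y]$. Modulo $t$, the vector $(c_i)$ is a relation among the $h_i$. Since $A$ is flat, all such relations are generated by the $(q_{ji})_i$. By \eqref{eq lifted relations}, we may therefore subtract a combination of the vectors $(Q'_{ji})_i$ and assume that $t$ divides all $c_i$. Then $f\in(H_1',\ldots,H_m')$.
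\end{proof}

\section{Smoothings of slc singularities}\label{section smoothings}

We now put the pieces together. The main result is Theorem~\ref{theorem strictly slc}. After proving it, we discuss the semi-log-terminal case, stable limits, and pairs.

\subsection{Motivation}

We begin with a case in which every step can be written as a single equation.

\begin{example}
For the symmetric chain $\bd=(2)$, we have $\sW=\{uw=x^2-t^{2n}\}$ with boundary $\{x=0\}$. Let us glue the boundary to itself by $(u,w)\mapsto(w,u)$. The functions that descend are generated by $x$, $y:=x(u-w)$, and $z:=u+w$. So the glued family is
\[
\sX=\{y^2=x^2(z^2-4x^2+4t^{2n})\},
\]
and $\iota$ acts by $(x,y,z)\mapsto(-x,-y,-z)$. The central fiber is a degenerate cusp, and its quotient is a dihedral pair with folded boundary. The generic fiber has two pinch points, which are interchanged by $\iota$, and the only fixed point is a normal crossing point. Adding $t^N$ to the right-hand side of the equation gives an equivariant smoothing with no fixed points on the generic fiber.
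\end{example}

In general, $\sX$ is not a complete intersection, and the last step is replaced by Proposition~\ref{proposition rescaling}.

\subsection{Regluing}

\begin{construction}\label{construction regluing}
Let $\sW$ be a disjoint union of families from Construction~\ref{construction family}, all formed with the same $n$. Let $\tau$ be an involution of $\partial\sW$ that maps each conic either to itself by $(u,w)\mapsto(w,u)$ or to another one by $(u,w)\mapsto(u,w)$. We put
\[
A:=\{f\in\sO(\sW)\mid f|_{\partial\sW}\text{ is $\tau$-invariant}\},\qquad\sX:=\Spec A.
\]
\end{construction}

\begin{lemma}\label{lemma regluing}
The scheme $\sX$ is flat and of finite type over $R$, and its formation commutes with base change. Its geometric generic fiber has only normal crossings and pinch points. Its central fiber is Gorenstein.
\end{lemma}
\begin{proof}
The ring $A$ contains the ideal of $\partial\sW$, and $\sO(\partial\sW)$ is finite over its $\tau$-invariants. So $\sO(\sW)$ is finite over $A$, and $A$ is finitely generated by the Artin--Tate lemma. Moreover, $A$ is the kernel of the surjection from $\sO(\sW)$ onto the $\tau$-anti-invariant part of $\sO(\partial\sW)$. Both modules are flat over $R$, which gives flatness and compatibility with base change.

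The geometric generic fiber is obtained from a smooth surface by gluing a smooth curve to itself. Two distinct points that are identified give a normal crossing point. A fixed point of $\tau$ gives the complete local ring $\overline K[[x,xz,z^2]]\subset\overline K[[x,z]]$, which is a pinch point.

By Proposition~\ref{proposition chain}, each connected component of $X_0$ is a cycle of toric surfaces $U_p$, glued linearly along axes $C_p$. Its ring is the kernel of a map $\bigoplus_p\sO(U_p)\to\bigoplus_p\sO(C_p)$. The source has depth $2$ and the image has depth at least $1$, so $X_0$ is Cohen--Macaulay. An orientation of the cycle orients the lattice of each $U_p$. For an oriented basis $m,m'$, the form $d\log\chi^m\wedge d\log\chi^{m'}$ has residues $-dz/z$ on one axis and $dz/z$ on the other, where $z$ denotes a linear coordinate. The two residues along each $C_p$ are thus opposite, and the forms glue to a generator of $\omega_{X_0}$ outside the origin. As $\omega_{X_0}$ satisfies $S_2$, it is trivial.
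\end{proof}

\subsection{The strictly slc case}

\begin{construction}\label{construction cover}
Let $(Z,o)$ be non-normal and strictly slc. We choose $\sW$ and $\tau$ as in Construction~\ref{construction regluing}, together with an involution $\iota$ of $\sW$. By Section~\ref{section gluing data}, there are three cases. In each of them, the chains are provided by Lemma~\ref{lemma realization}.
\begin{enumerate}
\item[(a)] \emph{The graph is a cycle.} We separate two branches that are glued to one another and obtain a chain $\bd$. Let $\sW$ consist of two copies of $\sW(\bd)$, interchanged by $\iota$, and let $\tau(u,w)=(w,u)$ on each.
\item[(b)] \emph{There is a folded branch.} We declare one such branch to be free and obtain a symmetric chain $\bd$. Let $\sW=\sW(\bd)$, with $\iota$ from Lemma~\ref{lemma involution} and $\tau(u,w)=(w,u)$.
\item[(c)] \emph{There are two dihedral pairs.} We separate two branches that are glued to one another and obtain two symmetric chains $\bd',\bd''$. Let $\sW=\sW(\bd')\sqcup\sW(\bd'')$, with $\iota$ from Lemma~\ref{lemma involution} on each part, and let $\tau$ interchange the two conics.
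\end{enumerate}
In all cases, $\iota$ commutes with $\tau$ on the boundary, so it acts on the glued family $\sX$.
\end{construction}

\begin{lemma}\label{lemma cover}
The germ of $X_0/\iota$ at the origin is isomorphic to $(Z,o)$, and $X_0\to X_0/\iota$ is \'etale outside this point. The family $\sX$ satisfies the assumptions of Setup~\ref{setup}.
\end{lemma}
\begin{proof}
The functions on $X_0/\iota$ are the $\iota$-invariant functions on $W_0$ with $\tau$-invariant boundary values. In cases (a) and (c), the second condition glues the two free branches of $W_0/\iota$ to one another. In case (b), let $f_1$ and $f_2$ be the restrictions of a function to the $u$-axis and the $w$-axis. Invariance under $\iota$ gives $f_2(z)=f_1(-z)$, and invariance under $\tau$ gives $f_2=f_1$. So the free branch is folded. In each case, $X_0/\iota$ is defined by a gluing datum of the same type as that of $Z$, and Proposition~\ref{proposition type} applies.

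A geometric fixed point of $\sX$ is the image of a point $p\in\sW$ such that either $\iota p=p$, or $p\in\partial\sW$ and $\iota p=\tau p$. The second alternative is impossible in cases (a) and (c), where exactly one of $\iota$ and $\tau$ interchanges the two conics. In case (b), it means $(u,w)=(-u,-w)$, so $p$ is the origin of the central fiber. By Lemma~\ref{lemma involution}, the first alternative gives at most the origin in the central fiber, and it gives the points $\pm(t^n,-t^n)$ in the generic fiber. These are not fixed by $\tau$, so their images are normal crossing points. Both $p$ and $\tau p$ are isolated fixed points of $\iota$ on the smooth surface $W_K$. Hence, $\iota$ acts by $-1$ on the tangent planes of the two sheets, and these planes span the tangent space of $X_K$. The remaining assumptions hold by Lemma~\ref{lemma regluing}.
\end{proof}

The smoothability of degenerate cusps in the next theorem is due to Stevens \cite{Ste98}. We include this case because Section~\ref{section stable limits} requires an algebraic smoothing.

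\begin{theorem}\label{theorem strictly slc}
Every non-normal strictly slc surface singularity $(Z,o)$ has an algebraic smoothing $\sZ$ such that $2K_\sZ$ is Cartier.
\end{theorem}
\begin{proof}
Let $\sX$ be as in Construction~\ref{construction cover}. By Lemma~\ref{lemma cover} and Proposition~\ref{proposition rescaling}, there is an equivariant flat family $\sX'$ with central fiber $X_0$ whose generic fiber is smooth and has no fixed points. We extend it over a Zariski open neighborhood $C$ of $0\in\A^1$ such that all fibers over $C\setminus\{0\}$ have these properties.

Put $\sZ:=\sX'/\iota$. Taking invariants is exact, so $\sZ$ is flat over $C$ and its fibers are the quotients of those of $\sX'$. Hence, it is a smoothing of $(Z,o)$. All fibers of $\sX'$ are Gorenstein by Lemma~\ref{lemma regluing}, so $\sX'$ is Gorenstein. The double cover $\sX'\to\sZ$ is \'etale outside $o$. Therefore, the pushforward of the Cartier divisor $K_{\sX'}$ is $2K_\sZ$, and it is Cartier by taking norms of local equations.
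\end{proof}

\subsection{The semi-log-terminal case}

The following is known, compare \cite[Section~5]{KSB88}. We give the short proof for completeness.

\begin{proposition}\label{proposition slt}
A non-normal semi-log-terminal singularity has a $\Q$-Gorenstein smoothing if and only if it is a pinch point or isomorphic to $\{xy=0\}\subset\C^3/\frac1r(1,-1,a)$ with $\gcd(a,r)=1$. In this case, the smoothing can be chosen algebraic.
\end{proposition}
\begin{proof}
The listed singularities are smoothed by $x^2=zy^2+t$ and $xy=t$. Conversely, let $\sZ$ be a $\Q$-Gorenstein smoothing and let $\sX\to\sZ$ be its index one cover, with group $\mu_r$. It is \'etale outside $o$, because $\sZ\setminus\{o\}$ has only hypersurface singularities. By Remark~\ref{remark canonical}, $\sX$ is canonical and hence Cohen--Macaulay. So its central fiber $X$ is Gorenstein, non-normal, and semi-log-terminal. The different is then an integer, which forces the pairs in the normalization to be smooth. By \eqref{eq gluing}, $X$ is a normal crossing point or a pinch point. This settles the case $r=1$.

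For $r>1$, write $\sX=\{F=0\}\subset\C^3\times\C$, with a linear action on $\C^3$ and $F$ semi-invariant. The fixed space of a nontrivial group element meets $\sX$ only in the origin. So it is the $t$-axis, and $F$ does not vanish identically on it. Thus, $F$ is invariant and $\mu_r$ acts freely on $\C^3\setminus\{0\}$. Put $f:=F|_{t=0}$.

If $X$ were a pinch point, the quadratic part of $f$ would be an invariant square. Then $r=2$ and $f$ would be even, whereas every equation of a pinch point has a nonzero cubic part. So the quadratic part is a product $xy$ of independent linear forms. An element interchanging the two sheets would act by $x\mapsto\lambda y$, $y\mapsto\lambda^{-1}x$ and have the eigenvalue $1$. Hence, both sheets are preserved. We can therefore choose semi-invariant coordinates with $f=xy$, and $Z=X/\mu_r$ is as claimed.
\end{proof}

\subsection{Stable limits}\label{section stable limits}

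By a \emph{stable limit}, we mean the slc central fiber of a flat projective family of surfaces over a smooth curve whose other fibers are smooth and whose canonical class is $\Q$-Cartier and relatively ample. The passage from germs to such limits is a standard application of stable reduction.

\begin{proposition}\label{proposition stable limits}
An slc surface singularity with an algebraic $\Q$-Gorenstein smoothing occurs on a stable limit.
\end{proposition}
\begin{proof}
Represent the smoothing by an affine family $\sZ\to C$. After shrinking, $\sZ$ is canonical by Remark~\ref{remark canonical}, and it remains so after any finite base change. Choose a normal projective compactification $\overline\sZ\to C$ with smooth generic fiber. We allow ourselves to make a finite base change, normalize, and shrink $C$. By semistable reduction \cite[Theorem~7.17]{KM98}, there is then a projective resolution $\sY\to\overline\sZ$ whose central fiber is a reduced simple normal crossing divisor. We may also assume that the fibers are connected.

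Let $\sY^c$ be the relative canonical model of $\sY$ over $\overline\sZ$, which exists by the minimal model program for threefolds \cite{KM98}. It agrees with $\overline\sZ$ wherever the latter is canonical. In particular, it contains $\sZ$ and has a smooth generic fiber. The central fiber is pulled back from $C$, so $(\sY^c,Y^c_0)$ is also the relative log canonical model of $(\sY,Y_0)$ and hence log canonical.

Choose a relatively very ample divisor $H$ on $\sY^c$ such that $K_{\sY^c}+H$ is relatively ample. Let $\pi\colon\sS\to\sY^c$ be the double cover branched along a general $B\in|2H|$. It is \'etale over $o$ and has a smooth generic fiber, and $K_\sS=\pi^*(K_{\sY^c}+H)$ is relatively ample. By Bertini's theorem, $(\sY^c,Y_0^c+\frac12B)$ is log canonical. So $(\sS,S_0)$ is log canonical by \cite[Proposition~5.20]{KM98}. As in Remark~\ref{remark canonical}, $\sS$ is canonical near $S_0$, hence Cohen--Macaulay. By adjunction, $S_0$ is slc.
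\end{proof}

\begin{proof}[Proof of the Main Theorem]
Clearly, (2) implies (1). By Section~\ref{section gluing data}, the first two classes in (3) are exactly the strictly slc singularities. So (1) implies (3) by Proposition~\ref{proposition slt}. Finally, (3) implies (2) by Theorem~\ref{theorem strictly slc} and Propositions~\ref{proposition slt} and~\ref{proposition stable limits}.
\end{proof}

\subsection{Pairs}

By a \emph{KSB smoothing} of $(Z,D)$, we mean a smoothing $\sZ$ of $Z$ together with a closed subspace $\sD$ that is a smoothing of $D$, such that $K_\sZ+\sD$ is $\Q$-Cartier. For normal $Z$, these are described in \cite{Kol24}.

\begin{theorem}\label{theorem pairs}
Let $(Z,D)$ be an slc germ with $Z$ non-normal and $D\neq\emptyset$. Then $D$ is smooth or a node, and $(Z,D)$ has a KSB smoothing if and only if $D$ is a node.
\end{theorem}
\begin{proof}
A pair $(Z_j,\Delta_j)$ that contains a branch of $D$ also contains a glued branch, so it is toric. Thus, $(Z,D)$ is strictly slc, its graph is a path, and $D$ has one or two branches.

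Suppose that there are two. By Lemma~\ref{lemma realization} and Proposition~\ref{proposition type}, we have $(Z,D)\cong(W_0,\partial W_0)$ for some chain. So $D$ is a node, and $(\sW,\partial\sW)$ smooths the pair by Proposition~\ref{proposition chain}. Gluing two copies of $\sW$ along their boundaries gives a scheme that is Gorenstein by Lemma~\ref{lemma regluing}. The restriction of its dualizing sheaf to $\sW$ is invertible and agrees with $\sO(K_\sW+\partial\sW)$ outside $\partial W_0$, which has codimension two. Hence, $K_\sW+\partial\sW$ is Cartier.

Suppose that there is one branch. Its monomial coordinate, extended by zero to the other components, is a function on $Z$. So $D$ is smooth. Assume that $(\sZ,\sD)$ is a KSB smoothing. Then $\sD$ is a smooth surface, and $\sZ$ is smooth along $\sD\setminus\{o\}$. Choose $m>0$ such that $m(K_\sZ+\sD)$ is Cartier. The residue of a local generator trivializes $\omega_\sD^{\otimes m}$ outside $o$, hence also at $o$. Restricting to $t=0$, we find that the different on $D$ is $0$. But it equals $1$ on a toric pair, a contradiction.
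\end{proof}

\end{document}
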